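# All invertible reflection matrices for the $U_q[sl(r|2m)^{(2)}]$ vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invertible solutions of the graded reflection equation for the $U_q[sl(r|2m)^{(2)}]$ vertex model, for $r+2m\ge5$, every admissible grading and every $q$ that is not a root of unity. Up to explicit equivalences there are two diagonal and five non-diagonal families. We prove that these matrices are solutions and that there are no others. The list of sixteen classes known so far turns out to be incomplete.

*Keywords: Reflection Equations, K-matrices, Superalgebras*

## 1 Introduction

An open spin chain keeps the integrability of its bulk when its boundaries are described by solutions of the reflection equation [1,2]. Finding these $K$-matrices is therefore the first step in the study of a vertex model with boundaries.

Lima-Santos and Galleas [3] took this step for the $U_q[sl(r|2m)^{(2)}]$ model. For one grading, the derivative method of [4] gave them four diagonal and twelve non-diagonal classes, without a proof of completeness. Similar lists for other superalgebras followed [5].

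In the non-graded case, coideal subalgebras supply large families of $K$-matrices [6,7], and Regelskis and Vlaar classified the invertible solutions for $\widehat{sl}_N$ [8]. Constant solutions can be Baxterized by the formula of Isaev and Ogievetsky [9]. For superalgebras, constant orthosymplectic solutions appear in [10], and the classical Satake diagrams of untwisted affine type are classified in [11]. Algethami and Mudrov [12] classified the constant solutions of the graded twisted equation of $GL$ type. None of these works settles the problem of [3].

Here we settle it for all gradings, assuming neither regularity nor evenness. We borrow several ideas. The cyclic symmetry of the labels is used in [6,8]. Graphs of loops and edges, with their crossing matchings, cliques and parity obstruction, occur for constant $GL$-type matrices in [12]. Our family $\mathcal N_{\rm IV}$ is built on Gandenberger's $a_n^{(1)}$ solution [13], and $\mathcal N_{\rm III}$ has untwisted non-graded analogues in [6].

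Section 2 describes the model, section 3 lists the solutions and section 4 contains concluding remarks. The proof occupies appendices A to E.

## 2 The $U_q[sl(r|2m)^{(2)}]$ vertex model

Let $r,m\ge1$, $N=r+2m\ge5$, $n=\lfloor N/2\rfloor$ and $a'=N+1-a$. We call $a=1,\dots,N$ the *sites* and $[a]=\{a,a'\}$ the *class* of $a$. For odd $N$ the middle site is denoted by $o$. We allow any grading $|a|\in\{0,1\}$ with $2m$ fermionic sites and $|a|=|a'|$.

Throughout, $q$ is not a root of unity. Put
$$\zeta=-q^{r-2m},\qquad\lambda=q^{-1}-q,\qquad\theta_{ab}=(-1)^{|a||b|},$$
and let $q_a=q^{-1}$ for bosons and $q_a=-q$ for fermions. Define
$$f_{ab}(x)=\frac{\lambda}{x-1}+s_{ab},\qquad s_{ab}=\lambda,\ s_a,\ 0\quad\text{for}\quad a<b,\ a=b,\ a>b,\tag{1}$$
where $s_a=q_a-\theta_{aa}$ for $a\ne o$ and $s_o=(\lambda+1-\theta_{oo})/2$. We write $f_<$ and $f_>$ for the cases $a<b$ and $a>b$, and we allow half-integer subscripts. For $a\le n$ set
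$$\mu_{1/2}=-\zeta/q,\qquad\mu_a=q_a\mu_{a-1/2},\qquad\mu_{a+1/2}=q_a\mu_a,\qquad\mu_{a'}=1/\mu_a .$$
Choose $w_a$ with $w_{a'}^2=\mu_a$, $w_aw_{a'}=1$ and $w_o=1$. The coefficient of $\hat e_{ac}\otimes\hat e_{bd}$ in the braid form of the $R$-matrix is
$$\check R^{ab}_{cd}(x)=\theta_{ab}\delta_{ad}\delta_{bc}+f_{ab}(x)\delta_{ac}\delta_{bd}+w_bw_df_{bc}(\zeta/x)\delta_{ab'}\delta_{cd'} .\tag{2}$$
In the notation of [3] this symmetric matrix is $PR(x)/b(x)$, with $P$ the graded permutation and $w_a\propto\epsilon_aq^{t_a}$. For all our gradings it is a Baxterized Birman–Wenzl–Murakami matrix [14]. Thus $\check R(x)\check R(1/x)$ is scalar and
$$\check R_{12}(x)\check R_{23}(xy)\check R_{12}(y)=\check R_{23}(y)\check R_{12}(xy)\check R_{23}(x).\tag{3}$$

Place the sites in order on a circle. Half-integers $p$ label the *gaps* between them, and the gap $1/2\equiv N+1/2$ is the *cut*. Conjugation reflects the circle. Its fixed points are the *outer end* $1/2$ and the *inner end* $(N+1)/2$. An end that is a gap carries a number
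$$\eta_{\rm out}=\zeta/\mu_{1/2}=-q,\qquad\eta_{\rm in}=\mu_{n+1/2}=q^{-1}.$$
The class next to such an end is a *fork* if its $q_a$ equals this number. For even $N$ we have $\mu_n=1$ if $[n]$ is a fork and $\mu_n=-q_n^{-2}$ otherwise.

## 3 The $U_q[sl(r|2m)^{(2)}]$ reflection matrices

With $K_2=PK_1P$, the graded reflection equation of [3] reads
$$\check R(x/y)K_1(x)\check R(xy)K_1(y)=K_1(y)\check R(xy)K_1(x)\check R(x/y).\tag{4}$$
Here $K_1=K\otimes I$, and the entries of $K$ are complex meromorphic functions. The other sign convention for graded tensor products only changes signs of the $w_a$.

The two ends can be exchanged. Let $T(x)$ be diagonal with entries $x^{1/2},1,x^{-1/2}$ for $a<a'$, $a=a'$, $a>a'$. The substitution $K\to TKT$, $w_a\to T_{aa}(\zeta)w_a$ brings (4) to the same form with the sites ordered as $n',\dots,N,1,\dots,n$. We then relabel the sites and speak of the *turned frame*. Each end keeps its number $\eta$.

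For odd $N$ the site $o$ lies on the cut of the turned frame. It is read there as a first site with diagonal entry $K_{oo}/x$, or equivalently as a last site with entry $xK_{oo}$.

The following operations preserve (4) and generate our *equivalence*:

- multiplication by a scalar function, transposition, and $x\to-x$;
- conjugation by a constant diagonal matrix $g$ with $g_ag_{a'}=1$;
- interchange of the two sites of a fork, in the frame where that fork is $[n]$.

Put $z=x/\sqrt\zeta$. For sites $a<b$ with $b\neq a'$, and for gaps $p\le p'$, define
$$E_{ab}[F,G]=F\,\hat e_{ab'}+\theta_{ab}\frac{w_b}{w_a}\,G\,\hat e_{ba'},$$
$$V_p[F,G]=\frac{1}{x^2-1}\,{\rm diag}\big(F-\mu_pG,\ \ x^2F-\mu_pG,\ \ x^2(F-\mu_pG)\big).$$
The three values in $V_p$ are taken on the sites $a<p$, $p<a<p'$ and $a>p'$.

**Theorem.** *Every matrix listed in sections 3.1 and 3.2 solves (4). Every solution of (4) with $\det K\not\equiv0$ is equivalent to one of them. All families except $\mathcal N_{\rm IV}$ are to be read in both frames.*

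### 3.1 Diagonal solutions

- **Solution $\mathcal D_{\rm I}$:** $K=V_p[1,z]$ for any gap $p\le p'$.

- **Solution $\mathcal D_{\rm II}$:** If $[n]$ is a fork, then with $\phi_\xi=x(x+\xi)/(1+\xi x)$ and $\xi\in\mathbb C\cup\{\infty\}$,
$$K={\rm diag}(1,\dots,1,\phi_\xi,\phi_{\tilde\xi},x^2,\dots,x^2),\qquad\tilde\xi=1/(\zeta q_n^2\xi).\tag{5}$$

### 3.2 Non-diagonal solutions

- **Solution $\mathcal N_{\rm I}$:** Let $p<p'$ be a gap that is not an end. Then
$$K=V_p[1,z]+\sum_ic_i\,E_{a_ib_i}[1,z].$$
The sites $a_i,b_i\ne o$ lie in pairwise distinct classes, and $|a_i|=|b_i|$. On the circle, the segments $a_ib_i$ cross each other and cross $pp'$. The $c_i$ are free.

For $Q\in\{q^{-1},-q\}$, a *$Q$-system* is a constant matrix
$$\Omega=\sum c_a\,\hat e_{aa'}+\sum c_{ab}\,E_{ab}[1,1/Q]$$
with $q_a=Q$ in the first sum and $q_a=q_b=-1/Q$ in the second. The intervals $\{a\}$ and $[a,b]$ of its non-zero terms must be pairwise disjoint, and none of their endpoints is $o$.

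- **Solution $\mathcal N_{\rm II}$:** Suppose the outer end is a gap and $Q=-1/\eta_{\rm out}$. For any $Q$-system without conjugate endpoints,
$$K=I+(x-x^{-1})\,\Omega .$$

- **Solution $\mathcal N_{\rm III}$:** Take gaps $p_1<p_2\le p_2'$. Let $\Omega$ be a $Q$-system whose endpoints are the sites between $p_1$ and $p_2$ and their conjugates, with $\Omega^2=\pi\neq0$ on these sites. Then
$$K=\omega_1V_{p_1}[1/z,Qz]+\omega_2V_{p_2}[1,1/Q]+\Omega,\qquad Q\mu_{p_1}\omega_1^2=\pi,\quad\mu_{p_2}\omega_2^2=Q\pi.\tag{6}$$
The condition on $\omega_i$ is dropped when $p_i$ is an end. If $[n]$ is a fork, $p_2=n-\frac12$ and $Q=-1/q_n$, one may add $\omega_0V_{n+1/2}[1,0]$. The second condition then becomes $\omega_2(\omega_0+\omega_2)=-\pi$.

- **Solution $\mathcal N_{\rm IV}$:** Choose $\tau=\pm1$ and numbers $u_a$ whose support $S$ meets at least two classes. For $\tau=1$, $S$ meets at most one fermionic class. For $\tau=-1$, it meets at most one bosonic class. Use $\theta_{aa}=\tau$ in (1) and put
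$$\nu_a=\tau^{|a|}w_au_au_{a'},\qquad J_p=s_{p+1/2}\,\nu_{p+1/2}+(\lambda-s_{p-1/2})\,\nu_{p-1/2},$$
with $\nu_0=\nu_{N+1}=0$. Then
$$K_{ab}=\tau^{|b|}w_bu_au_{b'}f_{ab'}(1/z)+\frac{\delta_{ab}}{\lambda}\sum_{p=1/2}^{N+1/2}J_p\,z^{e_p}f_{pa}(x^2)\tag{7}$$
in either of the following cases.

  (i) $S$ consists of the sites $a_0,\dots,a_1\le n$ and their conjugates, possibly together with $o$ if $a_1=n$. We require $J_p=0$ for $a_0<p<a_1$. If $o\in S$ and $\tau=-1$, we also require $\nu_o=-(\lambda-s_n)\nu_n$. Here $e_p=-1$ for $p<a_0$, $e_p=1$ for $p>a_0'$, and $e_p=0$ otherwise.

  (ii) $\tau=1$, $o\in S$, no two distinct sites of $S$ are conjugate, and $e_p=0$.

- **Solution $\mathcal N_{\rm V}$:** Let $a<b\le n$ and $q_a=q_b=Q$. Put $\vartheta=Q\theta_{ab}w_b/w_a$ and
$$\psi_\pm=\frac1{1\pm z/Q},\qquad U=\gamma_+\psi_++\gamma_-\psi_-,\qquad U^\flat=\gamma_+\psi_+-\gamma_-\psi_- .\tag{8}$$
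We require $\gamma_-=0$ unless $[b]$ is a fork. Choose constants with $c_1\tilde c_1=c_2\tilde c_2=d$, where $\tilde c_1=\tilde c_2=0$ unless $b=a+1$. Then $K=K^{(0)}+K^{(1)}+K^{(2)}$, with
$$\begin{aligned}
K^{(2)}&=U(0)\,V_{b-1/2}[U^\flat,zU]+V_{b+1/2}\big[U^\flat(0)U-U(0)U^\flat,\,0\big],\\
K^{(1)}&=(c_1E_{ab}+\mu_b\tilde c_1E_{b'a'})[U,zU^\flat]+(c_2E_{ab'}+\tilde c_2E_{ba'})[U^\flat,zU],\\
K^{(0)}&=\vartheta c_1c_2\,\hat e_{aa'}-c_1\tilde c_2\,\hat e_{bb'}-\mu_b\tilde c_1c_2\,\hat e_{b'b}+\vartheta\mu_b\tilde c_1\tilde c_2\,\hat e_{a'a}\\
&\qquad+dQ\,V_{a-1/2}[1/z,Qz]+d\,V_{b+1/2}[1,1/Q].
\end{aligned}$$

The diagonal classes of [3] belong to $\mathcal D_{\rm I}$ and $\mathcal D_{\rm II}$, and its classes $\mathcal N_1,\mathcal N_4$ belong to $\mathcal N_{\rm III}$. Its classes $\mathcal N_2,\mathcal N_6$ have the supports and parameter counts of members of $\mathcal N_{\rm V}$. The other eight correspond in the same way to members of $\mathcal N_{\rm IV}$(i).

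In all twelve non-diagonal classes, the non-diagonal block consists of all bosons, all fermions or all sites. The other positions allowed above are missing from [3]. So are the general triangular families, and the matrices (6) containing edge terms $E_{ab}$ together with terms $\hat e_{aa'}$.

## 4 Concluding remarks

Regular solutions are invertible, so the theorem answers the question of [3] for $N\ge5$.

It also explains a pattern in that work. Only $\mathcal N_{\rm IV}$ mixes bosons with fermions, and only there can all entries be non-zero. Hence an invertible $K$-matrix without zero entries requires $m=1$ or $r\le2$, in any grading.

We have not treated the two models with $N\le4$, roots of unity, singular solutions or Grassmann-valued entries. The proof uses that $\zeta$ is not a power of $q$, so the untwisted models need a separate analysis.

## Appendix A: Reduction of the reflection equation

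### Notation and components

Put $t=y/\sqrt\zeta$ and
$$A_{ab}=w_bK_{ab'}(x),\qquad B_{ab}=w_bK_{ab'}(y),\qquad k_a=K_{aa}(x),\qquad l_a=K_{aa}(y).$$
For $b\ne a'$, we call $\{a,b\}$ a *chord* if $A_{ab}$ or $A_{ba}$ is non-zero. It is a *loop* if $a=b$ and an *edge* otherwise. A site is *idle* if its class meets no chord.

We abbreviate
$$f_{ab}=f_{ab}(z/t),\quad f^\circ_{ab}=f_{ab}(1/zt),\quad f^\times_{ab}=f_{ab}(xy),\quad\alpha_a=q_a+f_>,\quad\alpha^\circ_a=q_a+f_>^\circ .$$
A bar denotes $x\to1/x$ and a star denotes $z\to1/z$. Finally, $\partial F=(F(z)-F(t))/(z-t)$.

Let $\Delta$ be the left side of (4) minus the right side. By (2), the tensor $\Delta_{abcd}=w_cw_d\Delta^{ab}_{d'c'}$ equals
$$\check R_{12}(z/t)\check R_{23}(1/zt)\,A\otimes B-\check R_{34}(z/t)\check R_{23}(1/zt)\,B\otimes A .\tag{A.1}$$
Let $\Sigma^h_{ij}=\sum_gK_{ig}(x)f^\times_{gh}B_{gj}$, and let $\tilde\Sigma$ be the same with $x\leftrightarrow y$. For $a\ne b'$ and $c\ne d'$,
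$$\Delta_{abcd}=L_{abcd}+\delta_{ac'}\theta_{ab}w_c\Sigma^a_{bd}+\delta_{bc'}w_c(f_{ab}\Sigma^b_{ad}-f_{cd}\tilde\Sigma^b_{ad})-\delta_{bd'}\theta_{cd}w_d\tilde\Sigma^b_{ac},\tag{A.2}$$
where
$$\begin{aligned}L_{abcd}={}&(\theta_{ab}\theta_{ac}-\theta_{bd}\theta_{cd})A_{bc}B_{ad}+\theta_{bc}(f_{ab}A_{ac}B_{bd}-f_{cd}B_{ac}A_{bd})\\&+(\theta_{ab}f^\circ_{ac}A_{ba}+f_{ab}f^\circ_{bc}A_{ab})B_{cd}-B_{ab}(\theta_{cd}f^\circ_{bd}A_{dc}+f_{cd}f^\circ_{bc}A_{cd}).\end{aligned}$$

We use two sign freedoms. First, (2) does not depend on the sign given to $\theta_{aa}=\theta_{aa'}$. Second, let $\chi_a=\chi_{a'}=\pm1$. Conjugating (4) by $I\otimes{\rm diag}(\chi_a)$ leaves $K$ unchanged and replaces $\theta_{ab},w_a$ by $\chi_a\chi_b\theta_{ab},\chi_aw_a$.

Three groups of components will be needed.

**(L)** The *local equations* are $L_{abcd}=0$, where none of the pairs $ab,ac,bc,bd,cd$ is conjugate. In them the cut may be placed anywhere. Moving the first site $a$ to the last place is compensated by $A_{ab}\to zA_{ab}$, $A_{ba}\to A_{ba}/z$.

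**(E)** For $j\ne i'$, the system $(E_{ij})$ has one equation for each $h\neq i',j$. It is $\Delta_{hih'j}/(\theta_{hi}w_{h'})=0$ for $h\ne i$, and $-\Delta_{iiji'}(y,x)/(\theta_{ij}w_{i'})=0$ for $h=i$. The left side is
$$\mathcal E^h_{ij}=\big[k_if^\times_{ih}-k_hf_{ih}(y/x)\big]B_{ij}+\big[l_{j'}f^\times_{j'h}-l_hf_{j'h}\big]A_{ij}$$
plus *quadratic terms*, which come from pairs of chords $\{i,g\},\{g',j\}$.

**(P)** For non-conjugate idle sites $a<b$, the equation $\Delta_{aba'b'}=0$ says that $k_b-k_a$ and $xk_a-k_b/x$ are linearly dependent. For non-zero entries this means $k_b/k_a=\phi_\xi$ for some $\xi$.

### Unitarity and crossing

The residues of (4) at $xy=1$ and of (A.1) at $zt=1$ give boundary unitarity and crossing (compare [15]):
$$\textbf{(U)}\quad K\bar K=\varrho I,\qquad\qquad\textbf{(C)}\quad\check R(z^2)A=\rho A^*,$$
with scalar functions $\varrho,\rho$. The tensor $\Delta$ obeys
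$$\check R_{12}(t/z)\Delta(z,t)=-\check R_{34}(z/t)\Delta(t,z),\tag{A.3}$$
$$\check R_{23}(z^2)\Delta=\rho\Delta^*,\tag{A.4}$$
$$K_1(y)\Delta(x,1/y)=-\Delta(x,y)K_1(1/y).\tag{A.5}$$
The first identity holds for any $K$. The second follows from (C) and (3). The third, in operator form, follows from (U). We obtain two rules.

- *Swap:* if $b\ne c'$ and $\Delta_{abcd}\equiv0$, then $\Delta_{acbd}\equiv0$.
- *Exchange:* if $a\ne b'$, $c\ne d'$ and $\Delta_{abcd}\equiv0$, then $\Delta_{bacd}\equiv0$ if and only if $\Delta_{abdc}\equiv0$.

### Jumps

Describe the diagonal by its *jumps* $\beta_p=k_{p+1/2}-k_{p-1/2}$ and $\beta_{1/2}=k_1-k_N/x^2$. Then $k_a=\lambda^{-1}\sum_p\beta_pf_{pa}(x^2)$. With $\mu_o=1$, the $(a,a')$ component of (C) is
$$\theta_{aa}\mu_{a'}k_{a'}+f_{aa'}(z^2)k_a+\sum_bf_{a'b}(\zeta/z^2)\mu_bk_b=\rho k_a^* .$$
Subtracting neighbouring components removes the sum. Thus (C) is equivalent to the equations
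$$\rho F^*=G+f_<(z^2)F,\qquad\rho G^*=F+f_>(z^2)G,\tag{A.6}$$
$$\rho F^*=(Q+f_>(z^2))F.\tag{A.7}$$
In (A.6), $(F,G)$ runs over the pairs $(A_{ab},\theta_{ab}A_{ba})$ for edges $a<b$, and $(\beta_p,-\beta_{p'}/\mu_p)$ for gaps $p<p'$ other than an end. In (A.7), $(F,Q)$ runs over $(A_{aa},q_a)$ and, at the end gaps, over $(\beta_{n+1/2},-1/\eta_{\rm in})$ and $(z\beta_{1/2},-1/\eta_{\rm out})$.

If $(F,G)$ satisfies (A.6), then $V_p[F,G]$ satisfies (C), also when $p$ is an end. The pair $(1,\kappa z)$ admits a factor $\rho$ only for $\kappa=\pm1$. For $\rho=Q+f_>(z^2)$, the following pairs are solutions:
$$(1,1/Q),\qquad(1/z,Qz),\qquad(U,zU^\flat).\tag{A.8}$$

The identity $f_{pi}(x^2)f^\times_{ih}-f_{ph}(x^2)f_{ih}(y/x)=f_{pi}f^\times_{ph}$ gives $\mathcal E^h_{ij}=\lambda^{-1}\sum_pf^\times_{ph}\Phi_p$, where
$$\begin{aligned}\Phi_p&=\beta_p(x)f_{pi}B_{ij}+\beta_p(y)f_{pj'}(y/x)A_{ij}\\&=\lambda\,z^{\mathbf 1_{p>j'}}\,t^{\mathbf 1_{p>i}}A_{ij}B_{ij}\,\partial\big(z^{-e_p}\beta_p/A_{ij}\big),\qquad e_p=\mathbf 1_{p>i}+\mathbf 1_{p>j'}-1 .\end{aligned}\tag{A.9}$$
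So $\Phi_p$ is a monomial times a symmetric function of $z,t$. For a chord it vanishes exactly when $\beta_p$ is a constant multiple of $z^{e_p}A_{ij}$.

A *run* is the set of gaps between two consecutive allowed values of $h$. A system $\sum_pf^\times_{ph}\Psi_p=0$ says that the $\Psi_p$ sum to zero over each run. In a run through the cut, the gaps preceding the cut carry a factor $1/xy$.

### Three lemmas

**Lemma 1.** *Let $A_{ii}$ be a non-zero constant, and let a diagonal matrix satisfy $\mathcal E^h_{ii}=0$ for all allowed $h$.*

*(a) It has no pole at $z=\pm q_i$.*

*(b) If it also satisfies $\mathcal E^h_{ij}=\mathcal E^h_{ji}=0$ for an edge whose entries have such a pole, then it is zero.*

*Proof.* The function $k_if^\times_{ih}-k_hf_{ih}(y/x)$ is regular at these points. There $x^2\ne1$, so its two coefficients have different poles in $y$. Hence $k_i$ and $k_h$ are regular. Exchanging $x$ and $y$ treats $k_{i'}$.

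For (b), the residue in $y$ gives $k_if^\times_{ih}=k_hf_{ih}(y/x)$ at the pole. The case $h=i$ gives $k_i=0$, and then $k_h=0$ for $h\ne i',j$. The system for $(j,i)$ gives the remaining entries. ∎

In particular, when a site carries both a loop and such an edge, (E) determines the diagonal of $K$ from its other entries.

Give site $a$ a weight $\varpi_a=-\varpi_{a'}$, with $\varpi_1,\dots,\varpi_n$ independent. The weight of a chord or component is the sum over its indices. We call $K$ *triangular* if the weights of its chords lie in an open half-space.

**Lemma 2.** *Let $K$ satisfy (C), (U), (L) and (E). Suppose that $A_{ig}A_{g'j}\ne0$ with $j\ne i'$ implies $A_{ij}\neq0$. Then $K$ solves (4) in either of the following cases:*

*(a) $K$ is triangular and its diagonal part is a solution;*

*(b) $K$ is symmetric and $\Delta_{hih'i'}=0$ for all $h\notin[i]$.*

*The equation in (b) is automatic if $K_{ah}\ne0$ for some $a\ne h,i'$, or if this holds with $h$ and $i$ exchanged.*

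*Proof.* We first show that all components of non-zero weight vanish. Those without a conjugate pair of indices are local. The others have indices $i,j,h,h'$, and they vanish term by term unless $\{i,j\}$ is a chord. By (L), (E) and exchange, all of them with $a\ne b'$ and $c\ne d'$ vanish.

The vector $v_h=\Delta_{ihh'j}$ is therefore supported on $\{i',j\}$. By (A.4), its image under $\check R(z^2)$ has the same support. For every $g\notin[i]\cup[j]$ this gives
$$f_{gi'}(\zeta/z^2)\,v_{i'}/w_{i'}+f_{gj}(\zeta/z^2)\,v_j/w_j=0.$$
If $v\ne0$, one arc between $i'$ and $j$ must contain no such $g$. After a turn, this arc avoids the cut, and
$$v_{i'}/w_{i'}=-v_j/w_j .\tag{A.10}$$
For $i\ne j$, the component $h=i$ of the image is $q_i^{\pm1}v_{i'}$, so $v=0$. (If $i=o$, use $h=j'$.) By swapping, the vectors $\Delta_{hh'ij}$ and $\Delta_{ijhh'}$ are also supported on $\{i',j\}$. By (A.3) they obey (A.10) as well.

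*Loops.* For $i=j$ only the case $[i]=\{n,n+1\}$ remains. Then (A.10) gives
$$\Delta_{i'iii}=-\mu_i\Delta_{ii'ii}=\mu_i^2\Delta_{iii'i}=-\mu_i^3\Delta_{iiii'} .$$
Suppose these are non-zero. The component $iiii$ of (A.5), used at $y$ and $1/y$, gives $\mu_i^8=1$, so $[i]$ is a fork. By (A.4), $\Delta_{i'iii}$ then satisfies (A.7) both as a loop, with $Q=q_i$, and as an end jump, with $Q=-1/q_i$. This is impossible.

*Edges.* Take $i\ne o$, $\delta_1=\Delta_{i'iij}$ and $\delta_2=\Delta_{jiii'}$. If both vanish, (A.10) and (A.3) remove all components of this weight. If $i$ carries a loop, they vanish by the components $iiij$ and $jiii$ of (A.5).

If $i$ carries no loop, the hypothesis on products gives $j\neq o$, and (B.2) below gives $q_i=q_j$. By (A.10), $\Delta_{jj'ij}$ and $\Delta_{jij'j}$ are constant multiples of $\delta_1$ and $\delta_2$. They obey both (A.6) and (A.7), which gives $\delta_2=\theta_{ij}q_i^{\pm1}\delta_1/(\mu_i\mu_j)$. If $\delta_1\ne0$, the component $jiij$ of (A.5) yields
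$$A_{ji}\bar A_{ji}=q_i^{\pm2}\mu_i^{-4}\mu_j^{-2}A_{ij}\bar A_{ij}.$$
The same holds with $i\leftrightarrow j$ and the same sign. Hence $q_i^{\pm4}=(\mu_i\mu_j)^6$. This is impossible, because $\mu_i\mu_j=\pm q^k$ with $k$ an integer.

So $\Delta$ has weight zero, which proves (a).

In case (b) the operator $\Delta$ is antisymmetric. The hypothesis and swapping leave only $\delta_a=\Delta_{aa'a'a}=-\delta_{a'}$. For $a\notin[b]$, (A.3) gives
$$\mu_af_{ba}(\zeta z/t)\,\delta_{b'}(z,t)=-\mu_bf_{ab}(\zeta t/z)\,\delta_a(t,z).$$
Comparing $b$ with $b'$ gives $\delta_{b'}=\mu_b^2\zeta^{2k}\delta_b$ for an integer $k$. This factor is a power of $q$, so it is not $-1$, and $\delta_b=0$. The last assertion of the lemma is the component $(a,i,h',i')$ of (A.5). ∎

The residue of (E) at $xy=1$ shows that $K\bar K$ is diagonal. Hence (U) is automatic in case (a). The next lemma supplies it in the other cases where it is not evident.

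**Lemma 3.** *Let $K$ satisfy (E). Suppose $K_{ab}\ne0$ for all distinct non-idle $a,b$, and some row has two off-diagonal entries whose ratio is not a monomial. Then (U) holds.*

*Proof.* Write $K\bar K={\rm diag}(\varrho_a)$. The product $K\bar KK$ gives $\varrho_a=\bar\varrho_b$ whenever $K_{ab}\neq0$. There are at least three non-idle sites, so their $\varrho_a$ agree.

Let $h$ be idle. Multiply the rows and columns preceding $h$ by $x$, and write the non-idle block as $k_h(I+(x^2-1)H(x))$. Then (E) at $h$ reads
$$H(x)H(y)=\frac{xH(x)-yH(y)}{x-y}+\mathcal R(x,y)$$
with $\mathcal R$ diagonal. Associativity gives $\mathcal R_a(x,y)H_{ab}(u)=H_{ab}(x)\mathcal R_b(y,u)$ for $a\neq b$. So $\mathcal R_a=0$ for the special row. At $y=1/x$ this says $\varrho_a=k_h\bar k_h$. ∎

## Appendix B: The local equations

**Two sites.** Let $\{a,b\}$ be an edge with $a\ne o$. Put $Q=q_a$ and place the cut just before $a$. Write $A_{ab}=U_++U_-$ and $\theta_{ab}A_{ba}=z(U_+-U_-)$. Then $L_{baab}=0$ becomes
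$$(Q+z)(Q-t)\,U_+(z)U_-(t)=(Q-z)(Q+t)\,U_-(z)U_+(t).$$
Therefore, with $U$ as in (8), arbitrary $\gamma_\pm$ and some function $\sigma$,
$$(A_{ab},\theta_{ab}A_{ba})=\sigma(z)\,(U,zU^\flat).\tag{B.1}$$
This form persists when the cut is moved, with the smaller site written first. For $\sigma=1$ one has
$$\theta_{ab}f^\circ_{ab}A_{ba}+f_{ab}\alpha_a^\circ A_{ab}=(\alpha_a\alpha_a^\circ-1)B_{ab},$$
and the same with the subscripts $ab$ and $ba$ exchanged. Hence $L_{aaab}=0$ says that $A_{aa}$ is a constant multiple of $\sigma$. Likewise $L_{baab'}=0$ says that edges $\{a,b\}$ and $\{a,b'\}$ have proportional $\sigma$. In particular, an edge divided by a loop at its endpoint has a pole at $z=Q$ or $z=-Q$.

We call an edge *pure of sign* $\kappa=\pm1$ if $\theta_{ab}A_{ba}=\kappa zA_{ab}$. For non-conjugate $a,b\ne o$, the equation $L_{aabb}=0$ is
$$\theta_{ab}(q_a-q_b)A_{ab}B_{ab}=f^\circ_{ab}\,(\alpha_bB_{aa}A_{bb}-\alpha_aA_{aa}B_{bb}).\tag{B.2}$$
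For equal parities it makes the loops proportional. For opposite parities the edge exists exactly when both loops do, and comparison with $L_{bbaa}$ shows that it is pure.

Conversely, given (C), the equations just used imply all local equations within two classes, by swap and exchange.

**Two chords.** Let $\{a,c\}$ and $\{b,d\}$ be chords with no class in common. Suppose that $\{a,b\},\{c,d\}$ are not both chords, and that $\{a,d\},\{b,c\}$ are not both chords. Then $L_{abcd}=0$ says
$$A_{ac}/A_{bd}\propto z^{\mathbf 1_{c<d}-\mathbf 1_{a<b}}.\tag{B.3}$$
For $b<d$ it follows that $A_{db}/A_{bd}\propto z^k$, where $k$ counts how many of $a,c$ lie between $b$ and $d$.

**Three sites.** Let $a\ne o$ be joined to sites $b<c$ of different classes, with the cut just before $a$. Put $\tau=\theta_{ab}\theta_{ac}\theta_{bc}$. Then $L_{aabc}=0$ reads
$$\theta_{ab}\big[(\alpha_a-\tau)A_{ab}B_{ac}-f_<B_{ab}A_{ac}\big]+f^\circ_<\big[\alpha_aA_{aa}B_{bc}-B_{aa}(\theta_{bc}A_{cb}+f_<A_{bc})\big]=0.\tag{B.4}$$
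The first bracket cannot vanish, because $(\alpha_a-\tau)/f_<$ is not of the form $F(t)/F(z)$. So $a$ carries a loop and $a,b,c$ form a triangle.

Normalize this loop to a constant. Take the *mixed residues*, first at $z=\pm Q$ and then at $t=\mp Q$. The second bracket has none, and the first gives
$$(Q-\tau)\gamma^{ab}_\mp\gamma^{ac}_\pm=(Q+\tau)\gamma^{ab}_\pm\gamma^{ac}_\mp .$$
Both products must vanish. So the two edges are proportional and pure of the same sign.

**Closure.** By (U), if $j\ne i'$ and $A_{ij}=0$, the number of sites $g$ with $A_{ig}A_{g'j}\ne0$ cannot be exactly one. We call this *closure*. Applied with $i=j$ and combined with (B.4), it shows that an edge $\{i,o\}$ forces a loop at $i$.

**If there is no triangle, each class is joined to at most one other class.** By (B.4), the neighbours of a site $a\ne o$ in the graph of edges lie in one class. The same holds for $o$. Otherwise its neighbours $b,c$ carry loops, and (B.3) makes $A_{bo}/A_{cc}$ and $A_{bb}/A_{cc}$ monomials, contrary to (B.1). Finally, edges $\{i,g\},\{g',j\}$ in three different classes would violate closure.

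Three cases remain:

- each site lies on at most one chord (appendix C);
- there is a triangle (appendix D);
- there is no triangle, but some site lies on two chords (appendix E).

## Appendix C: At most one chord at each site

### Diagonal solutions

Let $\ell_p$ be the order at $x=0$ of $k_{p+1/2}/k_{p-1/2}$, where $k_0=k_N/x^2$. Then $\sum_p\ell_p=2$. By (P), a gap other than an end has $\ell_p\ge0$, with equality exactly when $\beta_p=0$. An end gap has $\ell_p+\ell_{p\pm1}\ge0$. So an end gap and its two neighbours contribute at least $1$ if they contain a jump. By (A.6), jumps away from the ends occur in pairs $p,p'$.

Suppose there are jumps in two such triples. Each triple then has orders $(0,1,0)$ or $(1,-1,1)$. So $K$ is ${\rm diag}(1,\dots,1,\phi_\xi,\dots,\phi_\xi)$ up to interchanging the sites at an end. Then $\beta_{n+1/2}\propto z\beta_{1/2}\neq0$, contradicting (A.7) because $\eta_{\rm in}\ne\eta_{\rm out}$.

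If there is only one end jump, or only one pair $p,p'$, we obtain $\mathcal D_{\rm I}$. For a pair, (P) gives $\beta_{p'}\propto z\beta_p$, and (A.6) fixes the constant up to sign.

Otherwise, after a turn, $K$ has the shape (5) with three non-zero jumps. Normalize $\beta_{n+1/2}$ to a constant so that
$$\beta_{n-1/2}=1+1/(\tilde\xi x),\qquad\beta_{n+3/2}=1+\xi x .$$
By (A.6)–(A.8) with $Q=-1/\eta_{\rm in}$, we need $\mu_{n-1/2}=-Q$ and $\tilde\xi=Q^2/(\zeta\xi)$. The first condition says that $[n]$ is a fork, so this is $\mathcal D_{\rm II}$.

Both families satisfy (P), (C) and (U), and Lemma 2(b) shows that they are solutions.

### The linear equations

Now let there be chords, at most one at each site. By appendix B, edges join sites of equal parity other than $o$. By closure, two chords containing conjugate sites are mirror images. Hence (E) has no quadratic terms.

For a constant loop at $i$, all $\Phi_p$ vanish. In a run of two gaps this follows from the symmetry noted after (A.9). A run of three gaps occurs, after a turn, only for $[i]=\{n,n+1\}$. The same symmetry then removes the middle term and leaves
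$$\beta_{n-1/2}=C_1/z+C,\qquad\beta_{n+3/2}=C+C_2z.$$
By (A.8), $C\ne0$ would require $\mu_{n-1/2}=-q_n$, that is $\mu_n=-q_n^2$, which is false.

For an edge, the gaps of a run have the same prefactor in (A.9), so their jumps simply add. For any chord with $i<j'$ we obtain constants $X_0,X_1,C_h$ such that
$$k_i=\frac{X_0+X_1x}{x^2-1}A_{ij},\qquad k_{j'}=k_i+X_0A_{ij},\qquad
k_h=\begin{cases}k_i+C_hA_{ij}/x,&h<i,\\k_i+C_hA_{ij},&i<h<j',\\k_{j'}+C_hxA_{ij},&h>j',\end{cases}\tag{C.1}$$
for $h\ne i',j$. If $i>j'$, the roles of $i$ and $j'$ are exchanged.

### No chord occurs with its mirror image

Then $K$ is triangular, and its diagonal part is an invertible solution. There are three possibilities.

1. Up to equivalence and a turn, the diagonal part is $I$. Then (A.9) gives $A_{ij}\propto x-1/x$. By (C), loops have $q_a=Q=-1/\eta_{\rm out}$ and edges have $\theta_{ab}A_{ba}/A_{ab}=1/Q$. The only constant ratio allowed by (B.1) is $-q_a$. By (B.3) the intervals are disjoint. This is $\mathcal N_{\rm II}$.

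2. The diagonal part is $V_p[1,z]$ with $p$ not an end. For an edge, $p$ and $p'$ lie in different runs, so $\Phi_p=\Phi_{p'}=0$ for every chord. Hence $e_{p'}-e_p=1$, which says that the chord crosses $pp'$. Now (A.9), (C) and (B.3) give $\mathcal N_{\rm I}$.

3. The diagonal part is any other member of $\mathcal D_{\rm II}$. Then $\beta_{n+3/2}/\beta_{n-1/2}$ is not a monomial, which excludes loops and edges that avoid the fork. So there is one edge, which up to equivalence is $\{a,n\}$ with $a<n$. By (C.1) and (C) its entries are fixed up to a common constant. This is $\mathcal N_{\rm V}$ with $c_2=\tilde c_1=\tilde c_2=0$, as (E.4) below shows.

Conversely, $\mathcal N_{\rm I}$ and $\mathcal N_{\rm II}$ satisfy (C) and $\Phi_p=0$. They satisfy (B.1) and (B.3), and hence (L) by swapping. Lemma 2(a) applies.

### Some chord $\{i,j\}$ occurs with its mirror image

The equation $\Delta_{iii'i'}=0$ gives $K_{ij'}\propto K_{j'i}$. In
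$$\varrho=k_i\bar k_i+K_{ij'}\bar K_{j'i},\tag{C.2}$$
the first term is negligible against the second as $x\to0$, by (C.1). By (B.3) the products $A\bar A$ of chords in other classes are proportional to $A_{ij}\bar A_{ij}$. So (C.2) forces every chord to occur with its mirror image.

For an edge $a<b$ put $\varphi=zU^\flat/U$. By (C) the mirror edge has the same $\varphi$. Comparing (C.2) for the two orientations gives
$$\lim_{x\to0}\varphi\bar\varphi=\mu_b/\mu_a,$$
which is a power of $q$. The limit equals $1/\zeta$ unless $\varphi=-q_a$ or $\varphi=-z^2/q_a$, so only these two values occur.

Let $h$ be idle. By (C.1) and $k_h\bar k_h=\varrho$, the ratio $k_h/A_{ij}$ has order exactly $\mathbf 1_{h>i}+\mathbf 1_{h>j'}-1$ at $x=0$. Comparing the two orientations, the order of $\varphi$ counts how many of $h,h'$ lie between $a$ and $b$. With (B.3), this shows that one arc between $a$ and $b$ contains no site of another class.

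After a turn this arc avoids the cut, and $\varphi=-q_a$. Either $b=a+1$, or the edges are $\{n-1,n'\}$ and its mirror image. In the second case $\mu_b=q_a^2\mu_a$ gives $\mu_n^2=1$. So $[n]$ is a fork, and interchanging its sites reduces this to the first case.

All edges now join consecutive sites, and by (B.3) all off-diagonal entries may be taken constant. By (C) they form a $Q$-system $\Omega$. For endpoints $i,h\le n$, (C.1) shows that $k_h-k_i$ is a Laurent polynomial. (For the two ends of one edge, compare both with a third site.) It is also a linear function divided by $x^2-1$, so it vanishes.

Now (U) gives $\Omega^2=\pi$ on the endpoints and, for idle $h$,
$$C_h(C_h-X_0)=\pi\quad(i<h<j'),\qquad C_h(C_h+X_1)=\pi\quad(h<i).\tag{C.3}$$
Thus $C_h\ne0$, and by (C.1) the endpoints in the first half form an interval.

By (P), non-conjugate idle sites of the inner arc have equal $C_h$. So the diagonal is constant on that arc, unless the arc is $\{n,n'\}$. If $C_n\ne C_{n'}$, then (A.7) gives $Q=-1/\eta_{\rm in}$, and (C.3) gives $\beta_{n-1/2}=\beta_{n+3/2}$. By (A.8) this means $\mu_{n-1/2}=-Q$, so $[n]$ is a fork. A turn treats the outer arc. Finally (A.6)–(A.8) give the form (6), and (C.3) gives its conditions. This is $\mathcal N_{\rm III}$.

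Conversely, $\mathcal N_{\rm III}$ satisfies (C), (L), $\Phi_p=0$ and, by (C.3), (U). A diagonal conjugation makes it symmetric. Lemma 2(b) leaves two kinds of pairs to check.

- For an edge $\{h,i\}$, the component $\Delta_{hih'i'}$ vanishes. Its part $L_{hih'i'}$ coming from the two disjoint edges is zero, and the remaining terms cancel because $k_h=k_i$ and $\Omega^2=\pi$.
- For idle sites in the same arc, (P) is trivial. For an outer idle site $g\le n$ and an inner one $h$, (C.3) gives $xk_g-k_h/x=\pi(k_h-k_g)/(C_gC_h)$, which is (P).

## Appendix D: The family $\mathcal N_{\rm IV}$

### The off-diagonal entries

Suppose there is a triangle. Its sides are pure, so by (B.3) a site with a loop is joined to both ends of a side avoiding its class.

Every edge $\{c,d\}$ has an endpoint with a loop. Suppose not. If its classes avoid the triangle, (B.3) makes its entries monomial multiples of both a loop and a side of the triangle, contrary to (B.1). Otherwise we may assume that $c'$ is a vertex. For a vertex $b\notin[c]\cup[d]$, (B.4) then shows that $(d,b)$ violates closure.

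It follows from (B.4) that every edge lies in a triangle. Let $S$ be the set of endpoints. By (B.3) and (B.4), any two sites of $S$ in different classes are joined, and all sites of $S\setminus\{o\}$ carry loops. All edges are proportional and pure of one sign.

For $a<b<c<d$ in different classes, $L_{abcd}$ now reduces to its first term. If two of the sites are bosons and two are fermions, this term is non-zero for a suitable position of the cut. So $S$ meets at most one class of one of the parities.

The sign freedoms, with $\chi_a=\tau^{|a|}$, then make $\theta\equiv\tau$ on the classes of $S$. After $x\to\pm x$ and a normalization,
$$A_{ab}=g_{ab},\qquad A_{ba}=zg_{ab}\quad(a<b),\qquad A_{aa}=g_{aa}(1+\tau z/q_a),$$
with constants $g_{ab}=g_{ba}$. At $z=0$, (B.4) gives $\lambda g_{aa}g_{bc}=s_ag_{ab}g_{ac}$. Hence $g_{ab}=\lambda u_au_b$ and $g_{aa}=s_au_a^2$. Dividing by $1-z$, we get
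$$A_{ab}=u_au_bf_{ab}(1/z)+\delta_{ab'}w_b\tilde k_a .\tag{D.1}$$
The rest of this appendix uses only (D.1), $\theta\equiv\tau$, and that $S$ meets at least two classes.

### The local identity

The first term of (D.1) satisfies $L_{abcd}=0$ unless $a=b=o$ or $c=d=o$. To see this, use $s_a(\lambda-s_a)=\tau(2s_a-\lambda)$ for $a\neq o$, together with
$$f_{ba}(1/z)=-f_{ab}(z)+(2s_a-\lambda)\delta_{ab},$$
$$f_{ab}(z/t)f_{ab}(1/z)=\big(f_<(z/t)+f_>(1/z)\big)f_{ab}(1/t)-s_a(\lambda-s_a)\delta_{ab}.$$
These turn $L_{abcd}$ into $\tau u_au_bu_cu_d$ times
$$f_{ab}f_{ac}(\tfrac1z)f_{bd}(\tfrac1t)-f_{cd}f_{ac}(\tfrac1t)f_{bd}(\tfrac1z)-f_{ab}(z)f^\circ_{ac}f_{cd}(\tfrac1t)+f_{ab}(\tfrac1t)f^\circ_{bd}f_{cd}(z).$$
The residues at $z=t,1/t,1$ cancel, so this expression equals its value at $z=0$:
$$\lambda^{-1}\big[(\lambda-s_{ab})(\lambda-s_{bd})s_{ac}s_{cd}-s_{ab}s_{bd}(\lambda-s_{ac})(\lambda-s_{cd})\big].$$
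Each product vanishes unless $a=b=c=d$, and then the two cancel.

### The equations (E)

The sum that remains in $(E_{ij})$ is $u_iu_j\sum_g\nu_gF(g)$, with $F(g)=f_{gi'}(1/z)f^\times_{gh}f_{gj}(1/t)$. The sites $i',h,j$ are distinct, so
$$\lambda F(g)=s_gF(g-\tfrac12)+(\lambda-s_g)F(g+\tfrac12).$$
Hence $(E_{ij})$ becomes
$$\sum_pf^\times_{ph}\Theta_p=0,\qquad\Theta_p=J_pu_iu_jf_{pi'}(1/z)f_{pj}(1/t)+\tilde\Phi_p,$$
where $\tilde\Phi_p$ is (A.9) for the diagonal $\tilde k$.

Suppose $J_p\ne0$, $p\ne o\pm\frac12$, and the segment $pp'$ separates two sites of $S$. Some site $g$ next to $p$ has $g,g'\in S$. Take $c\in S$ on the other side. Choose $(i,j)=(c,g')$ if $c$ is next to $p$, and $(g,c)$ otherwise. Then $p$ is a run by itself, so $\Theta_p=0$. But after division by $z^{\mathbf 1_{p>j'}}t^{\mathbf 1_{p>i}}$, the second term of $\Theta_p$ is symmetric in $z,t$ and the first is not. This is a contradiction.

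So the sites $a\le n$ with $\nu_a\ne0$ form an interval, possibly empty. If it is non-empty, $S$ has the shape (i) and $J_p=0$ inside the interval. The mirror conditions follow, since $J_{p'}=\tau\mu_pJ_p$ there. If it is empty, $S$ contains no two distinct conjugate sites.

Now take for $\tilde k$ the diagonal term of (7). For $i,j\ne o$, substitution in (A.9) gives $\Theta_p=0$ for all $p$. In each position of $i,j$ the only identity needed is
$$\frac1{1-t}-\frac1{1-z}=\frac t{1-t}-\frac z{1-z}=\frac{t-z}{(1-z)(1-t)}.$$
For an edge ending at $o$, the run through $o$ gives a non-zero function times
$$J_{o-1/2}-J_{o+1/2}=(1-\tau)\big(\nu_o+(\lambda-s_n)\nu_n\big).$$
If $\tau=1$, all of (E) therefore holds. If $\tau=-1$, there is an edge avoiding $o$. In both cases Lemma 1 shows that this diagonal is the only possible one. For $\tau=-1$ and $o\in S$, the stated condition on $\nu_o$ follows. If $S$ contains neither $o$ nor a conjugate pair, the diagonal is zero and $K$ is singular. What remains is $\mathcal N_{\rm IV}$.

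### Sufficiency

For (7), the pair $(\beta_p,-\beta_{p'}/\mu_p)$ equals
$$(\nu_{p+1/2}-\nu_{p-1/2})\frac{\lambda}{1-z}\,(1,\tau z)+J_p\Big(z^{e_p},\ \frac{\lambda z}{1-z}-\tau z^{-e_p}\Big).\tag{D.2}$$
At $p=o-\frac12$, replace $J_p$ here by $(1-\tau)\nu_o+(\lambda-s_n)\nu_n$. At an end gap, set the $\nu$ beyond the end to zero, also in $J_p$, and insert the pair in $V_p$.

Both terms of (D.2) satisfy (A.6) with $\rho=-\tau-\lambda z/(z^2-1)$. The edges and loops satisfy (A.6) and (A.7) with the same $\rho$. So (C) holds.

In case (ii), $K$ is triangular with diagonal part $\mathcal D_{\rm I}$, and Lemma 2(a) applies. In case (i), a diagonal conjugation makes $K$ symmetric, and Lemma 3 gives (U). By Lemma 2(b), only (P) remains, for an outer idle site $g\le n$ and an inner one $h$. With $p_1=a_0-\frac12$ and $p_2=a_1+\frac12$,
$$k_h-k_g=J_{p_1}/z+J_{p_2},\qquad x^2k_g-k_h=J_{p_2'}+J_{p_1'}z.$$
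The conditions $J_p=J_{p'}=0$ make $s_a(\lambda-s_a)\nu_a\nu_{a'}$ constant along the interval. So $J_{p_1}J_{p_1'}=J_{p_2}J_{p_2'}$, which is (P).

## Appendix E: Two joined classes

Suppose there is no triangle and some site lies on two chords. Its class is joined to exactly one other class. Call the two classes $[a]$ and $[b]$, with $a<b\le b'$, and use the sign freedoms to make $\theta\equiv1$ on them.

A site other than $o$ is a *centre* if it is joined to every site of the other class.

### The loop equation at a centre

After a turn and a transposition, let the centre be $a$. By appendix B we may normalize $A_{ab}=U$ and $A_{ab'}=W$ to the form (8), with $Q=q_a$. Put
$$\Gamma_\pm=\gamma^U_+\gamma^W_-\pm\gamma^U_-\gamma^W_+,\qquad\Lambda=W(z)U^\flat(t),\qquad Y=\frac{2\Gamma_-}{(1-z^2/Q^2)(1-t^2/Q^2)} .$$
We have the identities
$$U(z)W^\flat(t)-\Lambda=-(1-zt/Q^2)Y,\qquad U^\flat(z)W^\flat(t)-U^\flat(t)W^\flat(z)=(z-t)Y/Q .$$
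With them, (A.2) turns $(E_{aa})$ into $\sum_pf^\times_{ph}(\Phi_p+\lambda tZ_p)=0$. For equal parities and $b\ne o$,
$$Z_{b-1/2}=w_b(\Lambda-Y),\quad Z_{b+1/2}=w_bY,\quad Z_{b'-1/2}=w_{b'}\frac{zt}{Q^2}Y,\quad Z_{b'+1/2}=w_{b'}(\Lambda-Y).\tag{E.1}$$
Terms at coinciding gaps are added. For opposite parities, $\pm w_b(q_b-q_a)\Lambda/\lambda$ is added to the first two terms, and multiples of $U(z)W^\flat(t)$ to the last two. For $b=o$, the terms $Z_{o\pm1/2}$ are multiples of $\Lambda$ with sum $\Lambda$.

*A centre carries a loop.* Only the case (E.1) is new. Without a loop $\Phi_p=0$. The inner gaps then give $Y=0$, and the outer ones give $\Lambda=0$, which is false.

The $\Phi_p$ have no mixed residues, while those of $Y$ and $\Lambda-Y$ are non-zero multiples of $\Gamma_-$ and $\Gamma_+$. At the residues $zt=-Q^2$. So (E.1) gives:

- $\Gamma_-=0$, unless $b'=b+1$ and $\mu_b=1$;
- $\Gamma_+=0$, unless $b-\frac12$ and $b'+\frac12$ lie in one run and $\mu_b=\zeta Q^2$.

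Thus the two edges are pure of the same sign, with two exceptions:
$$[b]\text{ is a fork and }W\propto U^\flat;\qquad\text{or}\qquad[a]\text{ is a fork},\ b=a+1\text{ and }W\propto U.\tag{E.2}$$
For opposite parities the edges are already pure. Opposite signs would give mixed residues at both gaps $b\pm\frac12$. Since $N\ge5$, one of these gaps shares its run with no other $Z_p$, so this is impossible. For $b=o$, the mixed residues show that $U$ is pure.

In every case some site now carries a loop and an edge. By (B.1) and (B.3) there is no chord outside $[a]\cup[b]$, so idle sites exist. If there were no centre, the systems (E) of this loop and edge would have no quadratic terms. Lemma 1 would make the diagonal zero and $K$ singular. So a centre exists.

### The edges at the conjugate site

Let $a$ carry a constant loop and be next to an idle site $h$. Subtracting suitable multiples of $\Delta_{ahh'a'}$ and $\Delta_{aaa'a'}$ gives $A_{aa}B_{a'a'}=B_{aa}A_{a'a'}$. So $A_{a'a'}$ is constant.

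Any edge $\{i,a'\}$ then has constant $\sigma$ in (B.1), taken with $Q=q_a$. This is clear if $a'$ carries a loop. Otherwise $i\ne o$ has the parity of $a$. Then $i$ carries a loop, either because it is a centre or by closure for $(a,i)$, and (B.2) applies.

Subtract the equation of $(E_{ia})$ at $h'$ from the one at $a'$. The quadratic parts of $\Sigma$ cancel, and $L_{a'iaa}$ leaves
$$\pm\Phi_{a'\pm1/2}=\lambda K_{aa'}\,zt\,\partial(zA_{ia'})\qquad(h'=a'\pm1).$$
For $h=a+1$, the left side is $t$ times a symmetric function, so $A_{ia'}=0$. Transposing and turning, we conclude that *if idle sites lie between the two classes, a loop at $j$ excludes edges at $j'$.*

For $h=a-1$, the second exception in (E.2) does not occur, so the terms $Z_p$ in the run through $a'$ are symmetric. Hence $(E_{aa})$ gives $\beta_{a'+1/2}=Cz$, and
$$zK_{aa'}A_{ia'}=-CA_{ia}\qquad(i=b,b').\tag{E.3}$$

### Opposite parities, or $b=o$

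We show that $K$ has the form (D.1) with $\tau=1$. If some site of $[a]\cup[b]$ lies on no chord, this follows from purity and (B.2).

Otherwise all possible edges and loops are present, by (B.2) and closure. The classes are therefore adjacent, and we choose the frame in which $a-1$ is idle. Then (E.3) puts the edges in the required product form. For $b\ne o$, (B.2) fixes the loops.

For $b=o$, both $(E_{aa})$ and its transpose determine the poles of $\beta_{o\pm1/2}$. Comparing them gives $K_{ao}^2/K_{aa'}=K_{oa}^2/K_{a'a}$, which is the remaining relation of (D.1). By appendix D, $K$ belongs to $\mathcal N_{\rm IV}$.

### Equal parities: $\mathcal N_{\rm V}$ consists of solutions

From here on $U$ is normalized as in the definition of $\mathcal N_{\rm V}$. Condition (C) follows from (A.8), and from (A.7) for the end jump, which is a multiple of $z/(1-z^2/Q^2)$. Condition (L) follows from (B.1).

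For $\gamma_-=0$, $K^{(2)}$ belongs to $\mathcal D_{\rm I}$. At a fork its three jumps $\beta_-,\beta_0,\beta_+$ satisfy
$$\beta_-=U(0)U^\flat,\quad\beta_-+\beta_0=U^\flat(0)U,\quad\beta_0+\beta_+=-\tfrac zQU^\flat(0)U^\flat,\quad\beta_+=-\tfrac zQU(0)U.\tag{E.4}$$
So it is the member of $\mathcal D_{\rm II}$ with $\xi=-U^\flat(0)/(Q\sqrt\zeta\,U(0))$. In both cases (A.9) shows that the terms of degree three in $U$ cancel in the edge equations.

For $W=U^\flat$ one has $\Lambda-Y=-QU(0)\,\partial U^\flat$ and $(1+zt/Q^2)Y=-Q\,\partial\beta_0$. With (E.1), these verify the loop equation at $a$, and by transposition at $a'$. If $\tilde c_1=\tilde c_2=0$, nothing else occurs in (E), and Lemma 2(a) applies.

Let $d\ne0$. By (E.1) in the turned frame, the loop equation at $b$ reduces to
$$U(0)\,\partial(zU^\flat)+t\,\partial\beta_0-Q\mu_aU(0)\,zt\,\partial U=(1+\mu_azt)\,U^\flat(z)U(t).$$
This follows from $\partial(z\psi_\pm)=\mp Q\,\partial\psi_\pm=\psi_\pm(z)\psi_\pm(t)$, using $\mu_a=Q^{-2}$ at a fork. For $\gamma_-=0$ the parts with and without $\mu_a$ hold separately, as needed when $b$ and $b'$ are not adjacent. The equation at $b'$ is the same with $z\leftrightarrow t$.

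The terms of the edge equations that are linear in $U$ remain. Take $U=\gamma\psi_+$ with $Q\gamma^2=-(Q+1)^2d$. By (D.1) and (D.2), $f_{aa}(1/z)K$ is then the solution of appendix D with $\theta\equiv1$, $\nu_a=Qd$ and $\nu_b=-d$. So the linear terms vanish for $U=\psi_+$. At a fork, $z\to-z$ gives the same for $\psi_-$. By linearity (E) holds.

A diagonal conjugation makes $K$ symmetric, and Lemma 3 gives (U). An outer idle site $g\le n$ and an inner one $h$ satisfy $x^2k_g-k_h=-Q\mu_az(k_h-k_g)$, which is (P). So Lemma 2(b) applies. The remaining members with $d=0$ are limits of those with $d\ne0$.

### Equal parities: there are no other solutions

By Lemma 1 it suffices to match the off-diagonal entries with those of a member of $\mathcal N_{\rm V}$.

If idle sites lie between the classes, choose the frame so that, after a transposition, $a$ is a centre. The only chords are its loop and its two edges. By (E.2) they are those of $\mathcal N_{\rm V}$ with $\tilde c_1=\tilde c_2=0$.

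If $b=a+1$, choose the frame in which $a-1$ is idle. Suppose first that $a$ is a centre, after a transposition if necessary. By (E.2) and (E.3), the edges and the loop at $a$ agree with those of a member $\hat K$ of $\mathcal N_{\rm V}$, and all loops are constant.

The two matrices have the same quadratic terms in each $(E_{ii})$. By Lemma 1(a), the diagonals $k-\hat k$ and $A_{ii}k-\hat A_{ii}\hat k$ have no pole at $z=\pm Q$. Since $\hat k$ has such a pole, $A_{ii}=\hat A_{ii}$ for every $i$.

Finally, suppose neither $a$ nor $a'$ is a centre. After a transposition the edges are $\{a,b\}$ and $\{b,a'\}$. Closure excludes a loop at $b'$. By $(E_{bb})$ the diagonal has a pole at $z=Q$ or $z=-Q$, so Lemma 1(a) excludes loops at $a$ and $a'$. By (E.2) in the turned frame, $A_{ba'}\propto A_{ab}^\flat$, and the edges are pure unless $[b]$ is a fork. This is $\mathcal N_{\rm V}$ with $c_2=\tilde c_1=0$, and the theorem is proved. ∎
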